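# The converse of the fibration theorem for network dynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** DeVille and Lerman proved that a graph fibration induces a map intertwining the admissible vector fields of two networks of manifolds. We prove the converse, and show that two generic admissible fields suffice: every germ of a $C^1$ map that intertwines both comes from a fibration. One field does not suffice. We also determine all subsets and submanifolds invariant under the admissible fields, a question DeVille and Lerman left open. The main ingredient is a finite-order theorem for a single generic field. In a network of total dimension $n$, two cells whose trajectories agree to order $(8n^4)^n$ at one instant are identified by a fibration and agree for all time. An example shows that an exponential order is necessary.

## 1. Setting and results

### 1.1 Networks and laws

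Fix countably many *cell types* $\theta$ and countably many edge colours. Each type has a smooth second countable manifold $M_\theta$, without boundary, of dimension $d_\theta\ge1$. A *network* $G$ is a finite nonempty directed multigraph with typed vertices (*cells*) and coloured edges. Loops are allowed. Its phase space is $\mathbb PG=\prod_aM_{\theta(a)}$, of dimension $n_G$.

A *fibration* $\varphi:G\to G'$ is a graph map that preserves types and colours and, for each cell $a$, maps the edges into $a$ bijectively onto the edges into $\varphi(a)$. It induces
$$\mathbb P\varphi:\mathbb PG'\to\mathbb PG,\qquad \mathbb P\varphi(y)_a=y_{\varphi(a)}.$$

The *input type* $\tau(a)$ of a cell consists of its type and the multiset of labels (colour, source type) of its incoming edges. For an input type $\tau$, let $U_\tau$ be the corresponding product of manifolds. It has a factor, or *slot*, numbered $0$ for the cell itself, and one slot for each incoming edge. Let $\Gamma_\tau$ be the group of all label-preserving permutations of the edge slots. Assigning the edges into $a$ to slots gives a map $u_a:\mathbb PG\to U_{\tau(a)}$.

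A *law* is a family $w=(w_\tau)$ of smooth $\Gamma_\tau$-invariant maps on the spaces $U_\tau$, with $w_\tau(u)$ a tangent vector at $u_0$. On every network it defines the *admissible vector field*
$$X^w_G(x)_a=w_{\tau(a)}(u_a(x)).$$
The laws form a Fréchet space $\mathcal W$ under $C^\infty$ convergence of each $w_\tau$ on compact sets. A law is *uncoupled* if $w_\tau(u)=g_\theta(u_0)$, with one vector field $g_\theta$ for each cell type.

With one colour, this is the setting of [DL]. Their space $\mathbb V(G,\mathcal P)$ consists of the components $w_\tau$ for the input types occurring in $G$, and their pullback $\varphi^*$ forgets the components not needed on $G$. Their main theorem [DL, Theorem 4.3.1] says that if $\varphi$ is a fibration, then $h=\mathbb P\varphi$ satisfies
$$Dh\circ X^w_{G'}=X^w_G\circ h\tag{1}$$
for every law $w$. This holds with colours too, since $u_a(\mathbb P\varphi(y))$ and $u_{\varphi(a)}(y)$ differ by an element of $\Gamma_{\tau(a)}$.

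An equivalence relation $\sim$ on cells is *balanced* if related cells have the same type and receive equally many edges of each colour from each class. These numbers define a quotient network and a fibration $G\to G/{\sim}$. Conversely, the fibres of a fibration form a balanced relation. The *balanced polydiagonal*
$$\Delta_\sim=\{x: x_a=x_b\text{ whenever }a\sim b\}\cong\mathbb P(G/{\sim})$$
is a closed submanifold. By (1), it is invariant under every admissible field.

The join of balanced relations is balanced. So each state $x$ has a largest balanced relation $\sim_x$ with $x\in\Delta_{\sim_x}$. The *stratum* $\Sigma_\sim=\{x:{\sim_x}={\sim}\}$ is open in $\Delta_\sim$, and every integral curve of an admissible field stays in one stratum.

Call $x$ *reduced* if $\sim_x$ is equality. A reduced state may still have many equal coordinates. Since fibrations compose, every state $x$ is the image of a reduced state of $G/{\sim_x}$.

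### 1.2 Previous results

* DeVille and Lerman [DL] prove (1). They state that they do not attempt the converse problem of characterizing the submanifolds preserved by all admissible fields.
* For Euclidean cells, Stewart, Golubitsky and Pivato [SGP] and Golubitsky, Stewart and Török [GST] prove that a polydiagonal invariant under all admissible fields is balanced. The conclusion extends to arbitrary linear subspaces; see [GS].
* The strongest result we know for a single field is due to Joly and Percie du Sert [JP], following work on rigid synchrony in [GRW, S]. For Euclidean cells and a generic admissible $C^k$ field, $k\ge1$, the synchrony pattern of any solution on a time interval is balanced. Also, a cell that is constant on an interval has constant upstream cells.
* Lobry [L] proved that a generic pair of unconstrained vector fields is controllable. Agrachev and Letrouit [AL] proved controllability within strata for generic pairs equivariant under a compact group. This covers all-to-all networks of identical cells. It does not cover general networks, whose admissible fields are not defined by a group action.

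### 1.3 New results

Call a subset of a Fréchet space *negligible* if it is covered by countably many closed sets $F$ with the following property: there is a finite-dimensional subspace, depending on $F$, all of whose translates meet $F$ in Lebesgue null sets. A property is *generic* if it holds outside a negligible set. It then holds on a residual set, which is also prevalent in the sense of [HSY].

Let $\mathcal V$ be either $\mathcal W$ or the subspace of uncoupled laws. The results hold for both choices. Put
$$N(n)=(8n^4)^n .$$

**Theorem 1 (converse of the fibration theorem).** *For generic $(w,v)\in\mathcal W\times\mathcal V$, the following hold for all networks $G,G'$.*

*(a) Let $U\subset\mathbb PG'$ be nonempty, open and connected. A $C^1$ map $h:U\to\mathbb PG$ satisfies (1) for the two laws $w,v$ if and only if $h=\mathbb P\varphi|_U$ for a fibration $\varphi:G\to G'$.*

*(b) An arbitrary map $h:\mathbb PG'\to\mathbb PG$ sends integral curves to integral curves, for each of the two laws, if and only if the following holds. For each connected component $O$ of each stratum $\Sigma_\sim\subset\mathbb PG'$, there is a fibration $\varphi_O:G\to G'/{\sim}$ with $h=\mathbb P\varphi_O$ on $O\subset\mathbb P(G'/{\sim})$.*

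*(c) If the cells of $G'$ have connected manifolds of dimension at least two, every continuous map as in (b) equals $\mathbb P\varphi$ for a fibration $\varphi:G\to G'$.*

The number two is optimal. Near a nonsingular point, the time-$t$ maps of one field give infinitely many germs that intertwine it with itself, whereas there are only finitely many fibrations. The dimension hypothesis in (c) is also needed: $\max(y_1,y_2)$ intertwines two isolated real cells with one, for every law.

**Theorem 2 (all invariant sets).** *For generic $(w,v)\in\mathcal W\times\mathcal V$, the following hold for every network $G$. Write $n=n_G$, $X=X_G^w$ and $H=X_G^v$.*

*(a) At every $x$, the Lie brackets of $X,H$ of length at most $18n^4N(n)$ span $T_x\Delta_{\sim_x}$.*

*(b) A subset of $\mathbb PG$ is invariant under the local flows of $X$ and $H$ if and only if it is a union of connected components of strata.*

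*(c) Both fields are tangent to a connected embedded $C^1$ submanifold without boundary if and only if it is an open subset of a balanced polydiagonal.*

The maps and sets listed in Theorems 1 and 2 are compatible with every law. So the same lists classify the maps and sets compatible with *all* admissible fields. This answers the question in [DL].

**Theorem 3 (one law, one instant).** *For generic $w\in\mathcal W$, the following hold for every network $G$, every integral curve $x(t)$ of $X_G^w$, and every time $t_0$ in its domain.*

*(a) If $a,b$ have the same type and $x_a,x_b$ have the same $N(n_G)$-jet at $t_0$, then $a\sim_{x(t_0)}b$. In particular $x_a\equiv x_b$.*

*(b) If $x_a$ has the $N(n_G)$-jet of a constant at $t_0$, then $x_c$ is constant for $c=a$ and for every cell $c$ with a directed path to $a$.*

*(c) Let $y(t)$ be an integral curve of $X^w_{G'}$ with $y(t_0)$ reduced. Let $\phi$ be a type-preserving map from the cells of $G$ to those of $G'$. If $x_a$ and $y_{\phi(a)}$ have the same $N(n_G+n_{G'})$-jet at $t_0$ for all $a$, then $\phi$ is the vertex map of a fibration.*

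For smooth fields, this replaces the time interval in [JP] by a finite jet at one instant, on arbitrary manifolds. The bound does not depend on the number of edges. It follows, for example, that two cells of the same type either agree forever or meet only finitely often in each compact time interval.

**Theorem 4 (exponential order is necessary).** *For each $\nu\ge1$ there is a network with $n=5\nu+2$ real cells of one type, one edge colour, and two inputs per cell, with the following property. There are a reduced state $x$ and distinct cells $p,q$ such that, for every law, the solution from $x$ satisfies*
$$x_p(t)-x_q(t)=O\big(t^{2^{\nu+1}-2}\big).$$
*Moreover, the brackets of length less than $2^{\nu+1}-2$ of all admissible fields do not span $\mathbb R^n$ at $x$.*

Thus the optimal bounds in Theorems 2(a) and 3(a) lie between $2^{\Omega(n)}$ and $2^{O(n\log n)}$. We do not determine the exact rate.

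The difficulty lies at states whose coordinates coincide in an unbalanced pattern. There, different cells evaluate the same function at the same point and cannot be perturbed independently. Section 2 handles this by an algebraic estimate. Sections 3–5 combine that estimate with the classical method of jet transversality. We pass from synchrony to maps by taking disjoint unions, as in the doubling trick of [GRW].

## 2. A rank estimate

In Sections 2 and 3 the network is *Euclidean*: $M_\theta=\mathbb R^{d_\theta}$ and $\mathbb PG=\mathbb R^n$. There are at most $n$ cells. Let $\mathcal A_k$ be the space of vector fields defined by polynomial laws of degree at most $k$, and let $\mathcal A=\bigcup_k\mathcal A_k$.

Write $\mathcal R=\mathbb R[[t]]$. The order of a vector of series is the least order of its entries. The *test series* of $x(t)\in\mathcal R^n$ are the $x_c$, together with the differences $x_b-x_c$ for distinct cells of the same type.

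Let $K\ge1$. A polynomial arc $\bar x(t)$ is *$K$-clean* if $\bar x(0)=0$ and each of its test series is either zero or of order at most $K$. Given such an arc, write $u_c(t)=u_c(\bar x(t))$. Call $c$ a *twin* of $a$ if $\tau(c)=\tau(a)$ and the polynomial arcs $u_c,u_a$ differ by an element of $\Gamma_{\tau(a)}$. In particular, $a$ is its own twin.

**Lemma 5.** *Let $\bar x$ be $K$-clean, and let $a$ be a cell with $u_a(t)\not\equiv0$. For a vector $e\in M_{\theta(a)}$, let $\mathbf e\in\mathbb R^n$ have component $e$ at the twins of $a$ and $0$ elsewhere.*

*Let $A$ be an $n\times n$ matrix over $\mathcal R$, and let $\ell$ be a row vector over $\mathcal R$ with $\ell(0)\mathbf e\ne0$. For $Y\in\mathcal A$, define $\xi_Y\in\mathcal R^n$ by*
$$\dot\xi_Y=A\xi_Y+Y(\bar x(t)),\qquad \xi_Y(0)=0 .$$
*If $m\ge n$ and $k\ge L\ge2n^2m^2K$, then the real linear map*
$$\mathcal A_k\to\mathcal R/(t^{L+1}),\qquad Y\mapsto\ell\,\xi_Y$$
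*has rank greater than $m-n$.*

*Proof.* **Step 1: perturbations localized at a moving point.** Put $W=2n^2mK-1$. For $0\le r<m$ we construct $Y_r^s\in\mathcal A$, depending polynomially on a parameter $s$, and $g_r\in\mathbb R[s,t]$ such that
$$Y_r^s(\bar x(t))\equiv(t-s)^rg_r(s,t)\,\mathbf e\pmod{(t-s)^m},\qquad \operatorname{ord}g_r(t,t)\le W.\tag{2}$$

Let $\tau=\tau(a)$, and let $c$ be a cell of input type $\tau$ that is not a twin of $a$. Then there are a $\Gamma_\tau$-orbit $\sigma$ of slots, possibly $\{0\}$, and an arc $\gamma$ that occurs with different multiplicities $\mu_a\neq\mu_c$ in the $\sigma$-slots of $u_a$ and $u_c$.

Let $\gamma'$ range over the distinct arcs $\bar x_b\ne\gamma$, where $b$ has the cell type belonging to $\sigma$. For each $\gamma'$, choose a coordinate $i(\gamma')$ in which $\gamma-\gamma'$ has order at most $K$. Set
$$Q^s(y)=\prod_{\gamma'}\big(y-\gamma'(s)\big)_{i(\gamma')},\qquad R_c^s(u)=\sum_{j\in\sigma}Q^s(u_j)-\mu_c\,Q^s(\gamma(s)),$$
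where $u_j$ denotes slot $j$ of $u\in U_\tau$. The polynomial $R_c^s$ is $\Gamma_\tau$-invariant. Since $Q^t(\gamma'(t))=0$ for every $\gamma'$,
$$R_c^t(u_c(t))=0,\qquad R_c^t(u_a(t))=(\mu_a-\mu_c)\,Q^t(\gamma(t)).$$
The last polynomial has order at most $(n-1)K$.

Let $\rho(t)=|u_a(t)|^2$, the sum of the squares of all coordinates. Its order lies between $2$ and $2K$, so $\operatorname{ord}\dot\rho\le2K-1$. Define $Y_r^s$ by the law whose $\tau$-component is
$$\big(|u|^2-\rho(s)\big)^r\prod_cR_c^s(u)^m\;e$$
and whose other components vanish. The product runs over the non-twins of input type $\tau$.

At such a non-twin $c$, the polynomial $R_c^s(u_c(t))$ is divisible by $t-s$. So the $c$-component of $Y_r^s(\bar x(t))$ is divisible by $(t-s)^m$. All twins have the same component $(t-s)^rg_r(s,t)e$, where
$$g_r(t,t)=\dot\rho(t)^r\prod_cR_c^t(u_a(t))^m .$$
This has order at most $(m-1)(2K-1)+m(n-1)^2K\le W$, which proves (2).

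**Step 2: small rank gives a differential identity.** Suppose the rank is at most $m-n$. Terms of degree greater than $k$ in a law do not affect $\xi_Y$ modulo $t^{L+1}$. Hence there are $\zeta_1,\dots,\zeta_{m-n}\in\mathcal R$ such that, for every $Y\in\mathcal A$, the series $z=\ell\xi_Y$ is a real linear combination of the $\zeta_i$ modulo $t^{L+1}$.

Let $\Psi$ solve $\dot\Psi=A\Psi$, $\Psi(0)=\mathrm{Id}$. Put $\alpha=\ell\Psi$ and $F=Y(\bar x(t))$. Then
$$z=\alpha I,\qquad I=\int_0^t\Psi^{-1}F .$$

There is a nonzero operator $\mathcal D=\sum_{i=0}^mp_i(t)\partial_t^i$ that annihilates the $n$ entries of $\alpha$ and all the $\zeta_i$. Indeed, these are $m$ homogeneous linear equations in $m+1$ unknowns over the field $\mathbb R((t))$. After multiplying by a power of $t$, all $p_i$ lie in $\mathcal R$ and some $p_i(0)\ne0$.

Let $i_*$ be the largest index with $p_{i_*}(0)\neq0$. Then $i_*\ge1$, since otherwise $(\mathcal D\alpha)(0)=p_0(0)\ell(0)\ne0$.

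For $i\geq1$, the Leibniz rule gives
$$z^{(i)}=\alpha^{(i)}I+\ell F^{(i-1)}+\sum_{j<i-1}b_{ij}F^{(j)},$$
with row vectors $b_{ij}$ over $\mathcal R$ that do not depend on $Y$. We have $\mathcal D\alpha=0$ and $\mathcal Dz\equiv0$ modulo $t^{L+1-m}$. Therefore
$$\sum_{j=0}^{m-1}q_j\,\partial_t^j\big[Y(\bar x(t))\big]\equiv0\pmod{t^{L+1-m}}\qquad\text{for all }Y\in\mathcal A,\tag{3}$$
where $q_j=p_{j+1}\ell+\sum_{i>j+1}p_ib_{ij}$. Put $\omega_j=q_j\mathbf e$. By the choice of $i_*$,
$$\omega_{i_*-1}(0)=p_{i_*}(0)\,\ell(0)\mathbf e\ne0.\tag{4}$$

**Step 3: contradiction.** Apply (3) to the coefficient of $s^i$ in $Y_r^s$, multiply by $t^i$, and sum over $i$. This amounts to applying (3) to $Y_r^s$ and setting $s=t$ after differentiating. By (2), we obtain
$$r!\,g_r(t,t)\,\omega_r+\sum_{r<j<m}f_{rj}\,\omega_j\equiv0\pmod{t^{L+1-m}}$$
for some $f_{rj}\in\mathcal R$. Descending induction on $r$ now gives
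$$\operatorname{ord}\omega_r\ge L+1-m-(m-r)W\ge L+1-m(W+1)\ge1$$
for all $0\le r<m$. This contradicts (4). ∎

## 3. Two codimension estimates

Put $\Lambda=8n^4$, $N=N(n)=\Lambda^n$, and $k=18n^4N$, so that $k\ge\Lambda^{n+1}$. For $X\in\mathcal A_k$, let $x(t)$ be the formal solution of $\dot x=X(x)$, $x(0)=0$. Its coefficients are polynomials in $X$. Its derivative with respect to $X$ in the direction $Y$ solves
$$\dot\xi=DX(x(t))\,\xi+Y(x(t)),\qquad\xi(0)=0.\tag{5}$$

Call a set $Z$ of cells *closed* if it contains the source of every edge into $Z$. The cells of a closed set form an autonomous subsystem.

**Proposition 6.** *Suppose equality is the only balanced relation of the Euclidean network $G$. There is a finite union $\mathcal B\subset\mathcal A_k$ of submanifolds of codimension $n+1$ such that, for each $X\notin\mathcal B$, some closed set $Z$, possibly empty, has these properties:*

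1. *$X_c(0)=0$ for $c\in Z$, and $\operatorname{ord}x_c\le N$ for $c\notin Z$.*
2. *If no two cells of $Z$ have the same type, then $\operatorname{ord}(x_a-x_b)\le N$ for all distinct cells $a,b$ of the same type.*

*Proof.* Let $\ell$ be a linear form on $\mathbb R^n$ given by the first coordinate of $y_a$, or of $y_a-y_b$ for distinct cells of the same type. Choose $n+1$ of the coefficients of $\ell x(t)$ of degree at most $k$. The set of $X$ where these coefficients vanish and have independent differentials is empty or a submanifold of codimension $n+1$. Let $\mathcal B$ be the union of these sets over all choices. Fix $X\notin\mathcal B$.

We first find a gap among the orders of the test series. For $0\le j\le n+1$, let $V_j\subset\mathbb R^n$ be defined by those equations $y_c=0$ and $y_b=y_c$ whose test series have order greater than $\Lambda^j$. These subspaces increase with $j$, so $V_j=V_{j+1}$ for some $j\le n$. Put $K=\Lambda^j\le N$ and $L=\Lambda K$.

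All coefficients of $x(t)$ of degree at most $L$ lie in $V_{j+1}=V_j$. Thus each test series has order at most $K$ or greater than $L$. The truncation $\bar x$ of $x$ at degree $L$ is therefore $K$-clean.

Let $Z=\{c:\bar x_c\equiv0\}$. Property 1 holds. Write $a\bowtie b$ if $a,b$ have the same type and $\bar x_a\equiv\bar x_b$.

Replacing $Y(x(t))$ by $Y(\bar x(t))$ in (5) does not change $\xi$ modulo $t^{L+1}$. We use Lemma 5 with $A=DX(x(t))$, with $e$ the first basis vector, and with $m=2n$. Note that $L=2n^2m^2K$. Consider two situations.

* Some $a\in Z$ has an input from outside $Z$. Then $u_a\not\equiv0$. Let $\ell$ be the first coordinate of $y_a$.
* Some $a\notin Z$ has $a\bowtie b$ with $b$ not a twin of $a$. Again $u_a\not\equiv0$. Let $\ell$ be the first coordinate of $y_a-y_b$.

In either situation $\ell\mathbf e=1$ and $\ell x(t)\equiv0$ modulo $t^{L+1}$. By Lemma 5, the differentials of these vanishing coefficients span a space of dimension greater than $n$. This would put $X$ in $\mathcal B$, so neither situation occurs.

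Hence $Z$ is closed, and $\bowtie$-related cells outside $Z$ are twins. Twins receive equally many edges of each colour from each $\bowtie$-class. If no two cells of $Z$ have the same type, then each cell of $Z$ is alone in its class. In that case $\bowtie$ is balanced, so it is equality. This gives property 2. ∎

Let $\mathcal H_k\subset\mathcal A_k$ be the space of fields defined by uncoupled polynomial laws of degree at most $k$ if $\mathcal V$ is the space of uncoupled laws. If $\mathcal V=\mathcal W$, let $\mathcal H_k=\mathcal A_k$.

**Proposition 7.** *Let $\mathcal C$ be the set of $(X,H)\in\mathcal A_k\times\mathcal H_k$ such that all test series of the formal solution of $X$ have order at most $N$, but the vectors $(\operatorname{ad}_X^jH)(0)$, $0\le j<k$, do not span $\mathbb R^n$. Then $\mathcal C$ is a finite union of submanifolds of codimension greater than $n$.*

*Proof.* Fix $X$ with all test series of order at most $N$, and fix a nonzero covector $\eta$. Choose a cell $a$ and a vector $e$ with $\eta_ae\ne0$. Let $A=DX(x(t))$, with fundamental matrix $\Psi$ as above.

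Apply Lemma 5 to the network obtained by deleting all edges of $G$. Its admissible fields are the uncoupled fields of $G$. Take $K=N$, $m=3n$, $L=k$ and $\ell=\eta\Psi^{-1}$, and let $\bar x$ be the truncation of $x$ at degree $k$. The only twin of $a$ is $a$, so $\ell(0)\mathbf e\ne0$.

The standard identity
$$\Psi(t)^{-1}H(x(t))=\sum_{j\geq0}\frac{t^j}{j!}(\operatorname{ad}_X^jH)(0)$$
gives
$$\ell\,\xi_H\equiv\sum_{j<k}\frac{t^{j+1}}{(j+1)!}\,\eta\,(\operatorname{ad}_X^jH)(0)\pmod{t^{k+1}}.$$
By the lemma, the equations $\eta(\operatorname{ad}_X^jH)(0)=0$, $j<k$, define a subspace of $\mathcal H_k$ of codimension greater than $2n$.

The semialgebraic set of all such triples $(X,\eta,H)$ therefore has dimension less than $\dim\mathcal A_k+n+\dim\mathcal H_k-2n$. The set $\mathcal C$ is its projection. Projection does not increase semialgebraic dimension, and a semialgebraic set is a finite union of submanifolds [BCR, Chapter 2]. ∎

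## 4. Generic laws on manifolds

Let $G$ now be an arbitrary network, and define $k$ from $n=n_G$ as above. The *pattern* of a state $x$ is the partition in which $a,b$ share a block exactly when they have the same type and $x_a=x_b$. The states with pattern $\pi$ form a manifold $S_\pi$ of dimension $\sum_{\beta\in\pi}d_\beta\le n$, where $d_\beta$ is the dimension of a cell in the block $\beta$.

Let $G_\pi$ be the Euclidean network with the same coloured graph as $G$, whose cell types are the blocks $\beta$, with phase spaces $\mathbb R^{d_\beta}$. Its balanced relations are the balanced relations of $G$ that refine $\pi$. So $x\in S_\pi$ is reduced exactly when equality is the only balanced relation of $G_\pi$.

Choose surjective charts $\kappa_\beta:O_\beta\to\mathbb R^{d_\beta}$, with disjoint domains for distinct blocks of the same type. The corresponding *patch* is the set of $x\in S_\pi$ with $x_a\in O_\beta$ and $|\kappa_\beta(x_a)|<1$ whenever $a\in\beta$. For each $G$ and $\pi$, fix countably many patches covering $S_\pi$. Up to isomorphism of networks, there are countably many patches in total.

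For $x$ in a patch, let $J_xw$ be the Taylor polynomial of degree $k$ of $X_G^w$ at $x$, in these charts translated so that $x$ is the origin.

**Lemma 8.** *We have $J_xw\in\mathcal A_k(G_\pi)$. If $\mathcal E\subset\mathcal A_k(G_\pi)$ is a finite union of submanifolds of codimension greater than $\dim S_\pi$, then for generic $w$ we have $J_xw\notin\mathcal E$ at every point of the patch. The same holds for generic pairs $(w,v)$ and their jets $(J_xw,J_xv)$ in $\mathcal A_k(G_\pi)\times\mathcal H_k(G_\pi)$.*

*Proof.* An input type $\hat\tau$ of $G_\pi$ lies over an input type $\tau$ of $G$. After ordering its slots, it determines a product of chart domains $O_{\hat\tau}\subset U_\tau$. The stabilizer of $O_{\hat\tau}$ in $\Gamma_\tau$ is $\Gamma_{\hat\tau}$, and every other element moves $O_{\hat\tau}$ off itself. The sets $\Gamma_\tau O_{\hat\tau}$ are disjoint for different $\hat\tau$ over $\tau$.

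Restricting a law to these products gives a law for $G_\pi$. Translation by a vector that is constant on blocks preserves such laws, and so does Taylor truncation. This proves the first assertion.

Conversely, take a polynomial law for $G_\pi$. Multiply each component by $\prod_j\chi(|u_j|^2)$, where $j$ runs over its slots and $\chi$ is a compactly supported smooth function equal to $1$ on $[0,2]$. Transfer the result to $O_{\hat\tau}$, extend it by $\Gamma_\tau$-symmetry, and then extend it by zero. We obtain a law whose field on $G$ agrees, in the charts, with the given polynomial field near the patch. For an uncoupled law, do this on the manifolds $M_\theta$ alone, so that the extension is uncoupled.

Apply this to a basis of $\mathcal A_k(G_\pi)$. We get a finite-dimensional space $E$ of laws such that $J_x:E\to\mathcal A_k(G_\pi)$ is onto at every point of the patch.

For fixed $w$, the map $(w_1,x)\mapsto J_x(w+w_1)$, with $w_1\in E$, is thus a submersion. The preimage of $\mathcal E$ has dimension less than $\dim E$, so its projection to $E$ is a null set.

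Finally, write the patch and $\mathcal E$ as countable unions of compact sets. For each pair $C,C'$ of these compact sets, the laws with $J_xw\in C'$ for some $x\in C$ form a closed set. Hence the exceptional laws are negligible. For pairs, use the product of the spaces $E$ obtained from $\mathcal A_k(G_\pi)$ and $\mathcal H_k(G_\pi)$. ∎

**Proposition 9.** *For generic $w$, the following holds for every network $G$ and every integral curve $x(t)$ with $x(0)$ reduced. Put $N=N(n_G)$.*

1. *Distinct cells of the same type have different $N$-jets at $0$.*
2. *There is a closed set $Z$ such that $X_G^w(x(0))_c=0$ for $c\in Z$, and no cell outside $Z$ has the $N$-jet of a constant at $0$.*

*Proof.* We first show that, generically, the pattern of every equilibrium of every network is balanced. (For Euclidean cells this is known; see [JP].) The subspace $\{X:X(0)=0\}$ of $\mathcal A_k(G_\pi)$ has codimension equal to the sum, over the input types occurring in $G_\pi$, of the dimension of a cell with that input type. Each block contributes at least one input type. If $\pi$ is unbalanced, some block contributes at least two, so the codimension exceeds $\dim S_\pi$. Lemma 8 proves the claim.

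By Lemma 8 we may also assume that $J_xw$ avoids the set $\mathcal B$ of Proposition 6 for $G_\pi$, on every patch of reduced states.

Let $x(0)$ be reduced, with pattern $\pi$. Proposition 6, applied to $J_{x(0)}w$, gives a closed set $Z$ satisfying assertion 2. Here we use that the $N$-jet of the solution depends only on the $k$-jet of the field.

If $Z$ is nonempty, the restriction of $x(0)$ to $Z$ is an equilibrium of the subnetwork on $Z$. So $\pi|_Z$ is balanced there. Since $Z$ is closed, extending $\pi|_Z$ by singletons gives a balanced relation on $G$. As $x(0)$ is reduced, this relation is equality.

Thus no two cells of $Z$ have the same type in $G_\pi$. Proposition 6 now gives assertion 1 for cells in the same block. Cells of the same type in different blocks already differ at time $0$. ∎

## 5. Proofs of Theorems 1–3

We use the following observation about disjoint unions.

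> $(*)$ Let $\approx$ be a balanced relation on $G'\sqcup G$ such that every class meets $G'$, and let $\sim$ be its restriction to $G'$. Then sending each cell of $G$ to its class is the vertex map of a fibration $G\to G'/{\sim}$.

Indeed, the quotient $(G'\sqcup G)/{\approx}$ can be computed from representatives in $G'$, so it is $G'/{\sim}$.

Also, for a state $(y,x)$ of $G'\sqcup G$, the relation $\sim_{(y,x)}$ restricts to $\sim_y$ on $G'$. This is because balanced relations restrict to $G'$, and extend from $G'$ by singletons.

### Proof of Theorem 3

Take $w$ as in Proposition 9, and shift time so that $t_0=0$. By (1), the curve $x(t)$ comes from an integral curve of $G/{\sim_{x(0)}}$ with reduced initial state. This quotient has dimension at most $n_G$. Assertion 1 of Proposition 9 gives (a).

In (b), the class of $a$ lies in the closed set $Z$ of assertion 2. So do the classes of all cells upstream of $a$. The autonomous subsystem on $Z$ is at an equilibrium, which proves (b).

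For (c), apply (a) to the curve $(y(t),x(t))$ on $G'\sqcup G$. The relation $\sim_{(y(0),x(0))}$ relates each $a$ to $\phi(a)$ and restricts to equality on $G'$. Now apply $(*)$. ∎

### Proof of Theorem 2

Generic pairs $(w,v)$ have the following three properties.

1. For each $\lambda\in\mathbb Z$, the law $w+\lambda v$ satisfies Proposition 9. Indeed, the preimage of a negligible set under $(w,v)\mapsto w+\lambda v$ is negligible: replace each witnessing subspace $E$ by $E\times\{0\}$.
2. The fields $X_G^w$ and $X_G^v$ have no common zero, on any network. This follows from Lemma 8, since $\{X(0)=H(0)=0\}$ has codimension at least $2\dim S_\pi>\dim S_\pi$.
3. On every patch and for each $\lambda\in\mathbb Z$, the pair $(J_x(w+\lambda v),J_xv)$ avoids the set $\mathcal C$ of Proposition 7 for $G_\pi$. This follows from Lemma 8, since $(X,H)\mapsto(X+\lambda H,H)$ is a linear automorphism.

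Fix such a pair.

**(a)** Related vector fields have related brackets. After passing to $G/{\sim_x}$, we may therefore assume that $x$ is reduced.

Let $Z$ be a nonempty closed set. By property 2 for the subnetwork on $Z$, there is at most one $\lambda$ for which all $Z$-components of $(X+\lambda H)(x)$ vanish. Choose an integer $\lambda$ that avoids these finitely many values.

For the law $w+\lambda v$, the set $Z$ in Proposition 9 must then be empty. So all test series of the formal solution of $J_x(w+\lambda v)$ have order at most $N(n)$. By property 3, the vectors
$$(\operatorname{ad}_{X+\lambda H}^jH)(x),\qquad 0\le j<18n^4N(n),$$
span $T_x\mathbb PG$. Each is a linear combination of brackets of $X,H$ of length $j+1$.

**(b)** The Chow–Rashevskii theorem [AS, Chapter 5] says the following. If the brackets of a family of smooth fields span every tangent space of a connected manifold, then any two points are joined by finitely many integral arcs of these fields, run forwards or backwards.

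By (a), this applies to every connected open subset of a stratum. So an invariant set contains every component of a stratum that it meets. The converse holds because integral curves stay in one stratum.

**(c)** Balanced polydiagonals are tangent to both fields by (1). Conversely, let $S$ be a nonempty connected $C^1$ submanifold tangent to both.

Each $x\in S$ has an open neighbourhood $\Omega$ in which $S$ is closed. An integral arc in $\Omega$ that starts on $S$ stays on $S$, by Peano's existence theorem on $S$ and uniqueness in $\Omega$. By the Chow–Rashevskii theorem, $S$ contains a neighbourhood of $x$ in its stratum.

Thus $S\cap\Sigma_\sim$ is open in $\Sigma_\sim$ for every $\sim$. Strata that meet $S$ have dimension at most $\dim S$, and those of smaller dimension meet $S$ in null subsets of $S$.

For each $\sim$ with $\dim\Delta_\sim=\dim S$, let $C_\sim$ be the closure in $S$ of $S\cap\Sigma_\sim$. These finitely many closed sets cover $S$. By continuity, each $x\in C_\sim$ satisfies
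$$x\in\Delta_\sim,\qquad T_xS=T_x\Delta_\sim .$$
Since all cells have positive dimension, $T_x\Delta_\sim$ determines $\sim$. So the sets $C_\sim$ are disjoint. By connectedness, $S$ equals one of them. Hence $S$ lies in a balanced polydiagonal of the same dimension, and is open in it. ∎

### Proof of Theorem 1

Take $(w,v)$ as in Theorem 2. The "if" directions follow from (1) and the invariance of strata.

**(a)** The graph of $h$ is a connected $C^1$ submanifold of $\mathbb P(G'\sqcup G)$, tangent to both fields. By Theorem 2(c), it is open in some $\Delta_\approx$. At its points, the projection from the tangent space of $\Delta_\approx$ to that of $\mathbb PG'$ is bijective.

Injectivity means that every class contains a cell of $G'$. Surjectivity means that no class contains two. By $(*)$ we get a fibration $\varphi:G\to G'$, and $\Delta_\approx$ is the graph of $\mathbb P\varphi$.

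**(b)** The graph of $h$ is invariant under both local flows. Fix $y\in O$, and let $\approx$ be $\sim_{(y,h(y))}$. By Theorem 2(b), the graph contains a neighbourhood of $(y,h(y))$ in $\Delta_\approx$.

Every class of $\approx$ must meet $G'$. Otherwise we could vary the coordinate of that class while keeping $y$ fixed and staying on the graph. By $(*)$, there is a fibration $\varphi_O:G\to G'/{\sim}$ with $h(y)=\mathbb P\varphi_O(y)$.

Both $h$ and $\mathbb P\varphi_O$ send integral curves in $O$ to integral curves. By the Chow–Rashevskii theorem and uniqueness of solutions, they agree on all of $O$.

**(c)** The reduced states of $G'$ form the complement of finitely many closed submanifolds of codimension at least two in a connected manifold. This set is connected and dense. Apply (b) and continuity. ∎

## 6. Proof of Theorem 4

Take cells $p_0,q_0$, each with two loops. For $1\le i\le\nu$, add five cells with the following inputs:
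$$a_i\leftarrow(p_{i-1},p_{i-1}),\qquad b_i\leftarrow(q_{i-1},q_{i-1}),\qquad c_i\leftarrow(p_{i-1},q_{i-1}),$$
$$p_i\leftarrow(a_i,b_i),\qquad q_i\leftarrow(c_i,c_i).$$
We use the name of a cell for its coordinate. Let $x$ be the state
$$p_0=0,\qquad q_0=1,\qquad a_i=b_i=c_i=2i,\qquad p_i=q_i=2i+1\quad(i\geq1).$$

This state is reduced. The relation $\sim_x$ separates $p_0$ from $q_0$. If it separates $p_{i-1}$ from $q_{i-1}$, then $a_i,b_i,c_i$ receive $2,0,1$ edges respectively from the class of $p_{i-1}$. They are therefore pairwise unrelated, and so $p_i$ and $q_i$ are unrelated.

On this network a law is a function $f(y;y_1,y_2)$, symmetric in $y_1,y_2$. By symmetry,
$$f(y;\mu+\delta,\mu-\delta)=f(y;\mu,\mu)+O(\delta^2)\tag{6}$$
on compact sets. We allow $f$ to switch, piecewise constantly in time, among finitely many fixed laws. All estimates below hold for small $t\ge0$, uniformly in the switching times.

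We claim that $p_i-q_i=O(t^{k_i})$, where $k_0=0$ and $k_i=2k_{i-1}+2$. Thus $k_i=2^{i+1}-2$. The claim is trivial for $i=0$.

Assume it for $i-1$. Write $r=k_{i-1}$, $p_{i-1}=\mu+\delta$ and $q_{i-1}=\mu-\delta$, so that $\delta=O(t^r)$. For $|\varepsilon|\le1$, let $y(t,\varepsilon)$ solve
$$\dot y=f(y;\mu+\varepsilon\delta,\mu+\varepsilon\delta),\qquad y(0,\varepsilon)=2i .$$
Differentiating once and twice in $\varepsilon$ and using Gronwall's inequality gives
$$\partial_\varepsilon y=O(t^{r+1}),\qquad\partial_\varepsilon^2y=O(t^{2r+1}).$$
We have $a_i=y(t,1)$ and $b_i=y(t,-1)$. By (6) and Gronwall's inequality, $c_i=y(t,0)+O(t^{2r+1})$. Hence
$$a_i-b_i=O(t^{r+1}),\qquad\tfrac12(a_i+b_i)-c_i=O(t^{2r+1}).$$
Using (6) again,
$$f(\,\cdot\,;a_i,b_i)-f(\,\cdot\,;c_i,c_i)=O(t^{2r+1}).$$
Gronwall's inequality gives $p_i-q_i=O(t^{2r+2})$, which proves the claim. Taking $p=p_\nu$, $q=q_\nu$ and a single law proves the first assertion.

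Now let $X_1,\dots,X_j$ be admissible fields with $j<k_\nu$, and put $\psi=p_\nu-q_\nu$. For small $t_1,\dots,t_j\ge0$, the claim gives
$$\psi\big(e^{t_jX_j}\cdots e^{t_1X_1}x\big)=O\big((t_1+\dots+t_j)^{k_\nu}\big).$$
The left side is smooth, so its mixed derivative $\partial_{t_1}\cdots\partial_{t_j}$ vanishes at $0$. That derivative is $(X_1\cdots X_j\psi)(x)$. Hence the nonzero covector $d\psi$ annihilates, at $x$, every bracket of length less than $k_\nu$. ∎
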